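\documentclass[11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\wcol}{\mathrm{wcol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ans}{\mathrm{Ans}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\title{Sublinear Estimation of All Subgraph Counts:\\ The Bounded Expansion Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden, Ron and Seshadhri showed that degree moments, which count stars, are much easier to estimate in graphs without dense subgraphs. We treat every fixed pattern $H$ in their query model, which offers random vertices, degrees and random neighbors.

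Let $\kappa$ be the least number of edges that must be inserted or deleted to change the number of copies of $H$ noticeably. We give an algorithm that, without knowing $\kappa$, estimates this number within $1\pm\eps$ using $(n/\kappa)\cdot\mathrm{poly}(\log n,1/\eps)$ queries on every class of bounded expansion. This includes planar graphs and all proper minor-closed classes, with no bound on degrees. If $H$ has minimum degree at least two, then $\Omega(n/\kappa)$ queries are necessary for every input, once it is padded with vertices of degree one.

The main step is a meta-theorem. On every nowhere dense class, the answers to any existential positive formula can be approximately counted, up to the deletion of $k$ edges, in time $n^{1+o(1)}/k$. This fails on every other subgraph-closed class, and in particular on graphs of degeneracy two.
\end{abstract}

\section{Introduction}

How much of a graph must be read in order to count a small pattern in it? The answer is known for edges~\cite{Fei,GR}, stars~\cite{GRS}, triangles~\cite{ELRS} and cliques~\cite{ERS18}. Eden, Ron and Seshadhri~\cite{ERS} (henceforth ERS) observed that the hard instances for stars conceal a dense subgraph, and asked whether the problem becomes easier without one. They proved that it does. If the degeneracy is bounded, then $M_s=\sum_v d_v^s$ can be estimated with $O^*(n/M_s^{1/s})$ queries, where $O^*(\cdot)$ hides $\mathrm{poly}(\log n,1/\eps)$ factors. Among the classes to which this applies, they singled out the minor-closed classes and the classes of bounded expansion.

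Their bound has a simple interpretation. It takes about $M_s^{1/s}$ edges to change $M_s$, and about $n/k$ queries to notice $k$ well-hidden edges. We show that, on these classes, the same rule holds for all patterns.

\bigskip\noindent\textbf{The Subgraph Count Estimation Problem.}
\emph{Fix a graph $H$ with $h$ vertices. Let $t_H(G)$ be the number of embeddings of $H$ in $G=(V,E)$, that is, of injective edge-preserving maps. An algorithm knows $n=|V|$. It may ask for a uniform random vertex and, for a vertex $v$ that it has seen, for the degree $d_v$ or for a uniform random neighbor. Given $\eps\in(0,1)$, it must output $(1\pm\eps)t_H(G)$.}

\subsection{Results}

Given an order on $V$, a vertex $w$ is \emph{weakly $r$-reachable} from $v$ if $w$ is the smallest vertex on some walk of length at most $r$ from $v$ to $w$. The \emph{weak coloring number} $\wcol_r(G)$ is the minimum, over orders, of the largest number of vertices weakly $r$-reachable from one vertex. Thus $\wcol_1-1$ is the degeneracy, which lies between the arboricity and twice the arboricity. A class has \emph{bounded expansion} if and only if each $\wcol_r$ is bounded on it~\cite{Zhu}. It is \emph{nowhere dense} if, for each $r$, some clique with every edge subdivided $r$ times is a subgraph of none of its members. In that case each $\wcol_r$ is $n^{o(1)}$ on the class~\cite{NO}.

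Let $\kappa_\eps(G)$ be the least number of edges whose deletion, or whose insertion, changes $t_H(G)$ by more than $\eps\, t_H(G)$. We cap it at $n$. Define $\kappa^{b}_\eps(G)\ge\kappa_\eps(G)$ in the same way, but require the inserted edges to have arboricity at most $b$.

\begin{theorem}\label{thm:count}
For every $H$ there is an algorithm that is given $\eps$ and an upper bound $\alpha$ on the arboricity of $G$, and with probability at least $9/10$ outputs $(1\pm\eps)t_H(G)$ after at most
\[
P\cdot\frac{n}{\kappa^{P}_{\eps/10}(G)}\;\le\; P\cdot\frac{n}{\kappa_{\eps/10}(G)}
\quad\text{queries, where}\quad
P=\Big(\frac{\max\{\alpha,\wcol_{2^h}(G)\}\cdot\log n}{\eps}\Big)^{O_h(1)}.
\]
If $|E|$ is known and uniform random edges are available, then no $\alpha$ is needed. The algorithm is then correct on all graphs, and the second bound holds with $\alpha=1$.
\end{theorem}

The algorithm is told neither $\kappa$ nor the weak coloring number. On a class of bounded expansion it makes $O^*(n/\kappa_{\eps/10})$ queries. Every graph gives a lower bound of the same form.

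\begin{theorem}\label{thm:lb}
Let $H$ have minimum degree at least two, and let $G$ be any graph with $\kappa=\kappa^b_\eps(G)<n$, where $1\le b\le\infty$. Adding $O(n)$ vertices of degree one to $G$ gives a graph $G^+$ with the following property. Suppose an algorithm outputs $(1\pm\eps/3)t_H$ with probability $2/3$ on all graphs whose arboricity exceeds that of $G$ by at most $b$. Then on $G^+$ it makes more than $n/(10\kappa)$ queries with probability at least $1/10$, even if it is given the number of edges and random edges.
\end{theorem}

For many counts we get explicit worst-case bounds. Let $\rho(H)$ be the size of a smallest edge cover of $H$. A graph $H$ is \emph{weakly norming} if $A\mapsto\hom(H,A)^{1/|E(H)|}$ obeys the triangle inequality on nonnegative symmetric matrices. Complete bipartite graphs, even cycles and hypercubes are weakly norming~\cite{Hat}.

\begin{corollary}\label{cor:norm}
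On a class of bounded expansion, for every connected weakly norming $H$, the number $t=\hom(H,G)\ge1$ can be estimated within $1\pm\eps$ in time $O^*(n/t^{1/\rho(H)})$. For the three families above this is optimal, even on forests.
\end{corollary}

For stars this is the ERS bound. For the spectral moment $t=\sum_i\lambda_i^{2j}$ it is $O^*(n/t^{1/j})$, which is at most $O^*(n^{1-1/j})$ if no vertex is isolated.

The upper bounds come from a result about a wider set of counting problems. A \emph{formula} $\Phi$ is a finite list of patterns, each with an $s$-tuple of \emph{output} vertices (repetitions allowed). The set $\ans(G)\subseteq V^s$ consists of the images of the output tuples under all embeddings. This captures the existential first-order formulas in which adjacency is not negated. Examples are homomorphisms, pairs within distance $r$, and vertices that lie on a short cycle. Call $Z$ a \emph{$k$-robust estimate} if, for some $F\subseteq E$ with $|F|<k$,
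\[
(1-\eps)\,|\ans(G-F)|\;\le\; Z\;\le\;(1+\eps)\,|\ans(G)| .
\]
Telling $k$ disjoint copies of a pattern from the empty graph shows that such an estimate needs $\Omega(n/k)$ queries in general.

\begin{theorem}\label{thm:dich}
Let $\mathcal C$ be a class of graphs closed under subgraphs, and fix $\eps$.
\begin{enumerate}
\item If $\mathcal C$ is nowhere dense, then for every formula, every $\gamma>0$ and all $1\le k\le n$, a $k$-robust estimate can be computed on $\mathcal C$ with probability $9/10$ in time $O(n^{1+\gamma}/k)$.
\item Otherwise there is a cycle $H$ such that, for infinitely many $n$ and some $k=\Omega(n)$, a $k$-robust estimate of $t_H$ on $\mathcal C$ requires $\Omega(n^{1/4})$ queries.
\end{enumerate}
\end{theorem}

The results have limits. The exponent in $P$ grows quickly with $h$. Copies are not required to be induced. Theorem~\ref{thm:lb} concerns the padded graph, so we do not claim instance optimality on $G$ itself. Finally, the model has no pair queries, and with them cliques can be counted faster on some inputs~\cite{ERS20}.

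\subsection{From bounded expansion to subgraph counts}

With access to the whole graph, one can count by variable elimination. Keep a table for each edge of $H$. Choose a vertex of $H$, join the tables that mention it, and sum it out. This is cheap if each vertex of $G$ that is summed out lies in few tuples. Summing out a vertex links its neighbors, so the tables describe shallow minors of $G$. This is why sparsity at radius one, which is degeneracy, does not suffice.

We run this process without writing down any table. A table is accessed by a random \emph{probe} at a vertex $v$, which returns each tuple containing $v$ with probability about $J/d_v$. We call $J$ the \emph{rate}. The central invariant is that \emph{all copies through a tuple of rate $J$ can be destroyed by deleting about $J$ edges}. When $M$ tuples merge into one, the new tuple is $M$ times easier to find, and at most $M$ times harder to destroy.

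Processing all tuples of a table of rate $J$ will cost about $n/J$ queries in total. So only about $k/J$ tuples cost more than $n/k$ queries each. We discard them, at the price of about $k$ edges.

\subsection{Designing the algorithm}

Figure~\ref{fig:alg} outlines the procedure. There are three difficulties.

First, we must find a vertex of $H$ to eliminate without knowing a good order of $V$. We peel the tables by sampling, with a budget that doubles in each round. The errors of one round are paid for by the savings of sampling, so the overhead does not compound.

Second, tables have very different rates, and a table of high rate cannot afford to consult one of low rate. We start from the table of lowest rate and collect the tables whose rates can be lowered to match it. Some vertex of $H$ can be eliminated within this collection.

Third, Theorem~\ref{thm:count} needs a rule for when to stop. We apply the procedure to all spanning subgraphs of $H$. It organizes their embeddings into nearly regular trees, from which we can bound what $k$ overlooked edges could add.

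\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.93\textwidth}
\textbf{Pattern-estimator}$(c,k,\eps)$
\begin{enumerate}\itemsep0pt
\item For each pattern and each of $O(\log n)$ random colorings, make one table per pattern edge.
\item While a pattern vertex remains, branch over all choices in the following steps.
\begin{enumerate}\itemsep0pt
\item Give each table a key.
\item Collect the tables linked by keys to the table of lowest rate.
\item Restrict them so that the images of some pattern vertex $u$ lie in few tuples.
\item Join the tables that mention $u$.
\item Sum out $u$, keeping the tuples of one multiplicity $M_u$.
\end{enumerate}
Discard tuples that cost over $q\approx n/k$ queries. Fail if a random check finds one.
\item Estimate the size of the union of the answer sets of all branches.
\end{enumerate}
\end{minipage}}
\caption{The procedure behind Theorem~\ref{thm:main}. All tables are implicit.}\label{fig:alg}
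\end{figure}

\subsection{Other related work}

For arbitrary $H$, Assadi, Kapralov and Khanna~\cite{AKK} use $O^*(m^{\rho^*}/t_H)$ queries, where $m=|E|$ and $\rho^*$ is the fractional edge cover number. They need pair queries and random edges. Random edges can be avoided for bounded arboricity~\cite{ERR} and for Hamiltonian patterns~\cite{ELRR}. This bound is sublinear only if $t_H\gg m^{\rho^*-1}$. Algorithms for edges and triangles that check their own sparsity assumption appear in~\cite{ERV}, and our checks are in that spirit. The quantity $\kappa$ is known in differential privacy as inverse sensitivity~\cite{AD}.

The closest results for all patterns concern testing, which is the case of no outputs and $k=\Theta(n)$. Czumaj and Sohler~\cite{CS} test $H$-freeness on minor-free graphs with a number of queries independent of $n$. This was extended to bounded expansion in~\cite{AGLLR,HKMPV}; see~\cite{ND} for nowhere dense classes. Our bound carries logarithmic factors, so it does not subsume these testers. For bounded degeneracy, Eden, Levi and Ron~\cite{ELR} gave polynomial lower bounds for cycles, and~\cite{LLNR} characterizes the testable patterns. The second part of Theorem~\ref{thm:dich} is a birthday argument of the kind used in~\cite{ELR}.

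Exact first-order counting takes linear time on classes of bounded expansion~\cite{KS} and almost linear time on nowhere dense classes~\cite{GKS,GS}. Sublinear first-order counting was studied for bounded degree in~\cite{AF}.

We borrow color coding~\cite{AYZ}, union estimation~\cite{KLM}, the edge sampler of Eden, Ron and Rosenbaum~\cite{ERR}, peeling in rounds~\cite{BE}, and the charging argument of Chiba and Nishizeki~\cite{CN}. Local computation of orientations, with worst-case cost, is studied in~\cite{MRS}.

\section{The main theorem}

\begin{theorem}\label{thm:main}
Fix a formula whose patterns have at most $h$ vertices. Given $c\ge1$, $1\le k\le n$ and $\eps$, \textup{\textbf{Pattern-estimator}} uses $(n/k)\cdot(c\log n/\eps)^{O(1)}$ queries and time, and either fails or returns a number.
\begin{enumerate}
\item If $G$ has arboricity at most $c$, then with probability at least $1-1/n$ it fails or returns a $k$-robust estimate. Given $|E|$ and random edges, this holds for every $G$.
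\item If $\wcol_{2^h}(G)\le c$, then it fails with probability at most $1/20$.
\end{enumerate}
\end{theorem}

The first part of Theorem~\ref{thm:dich} follows at once.

\paragraph{Conventions.}
Constants may depend on the formula. We assume that $n$ is large, $c\le 2n$ and $\eps\ge n^{-1/4}$, since otherwise we can afford to read $G$ and use brute force. The procedure has two more parameters, $\beta\in(0,1]$ and $q\ge\log n$, which are set in Section~\ref{sec:wrap}.

The letter $P$ denotes a quantity $(c\log n/\eps)^{O(1)}$ that may change from line to line. It is always known to the algorithm and \emph{never depends on $G$, $k$, $\beta$ or $q$}. Let $\lambda=\lceil C_0\log n\rceil$ for a large constant $C_0$, and put
\[
\eta=\eps/(30h),\qquad \eta_0=4^{-h}\eta,\qquad \delta=(\eps/\log n)^{h+3}.
\]
An event holds \emph{w.h.p.} if it fails with probability $e^{-\Omega(\lambda)}$. We use $n^{O(1)}$ such events, so we may assume that all of them hold.

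A \emph{seeded} procedure has an independent random tape for each argument. The tape determines its coins and the answers to its random queries, except that nested seeded calls use their own tapes. Tapes are generated lazily and stored. A repeated call therefore has the same result and the same cost, and we charge every call in full. Cost means number of queries. When we analyze a procedure, the tapes of all earlier procedures are regarded as fixed.

\section{Sufficient conditions on tables}

For each pattern $H$ we draw $\lambda$ uniform colorings $V\to V(H)$, lazily. The vertices of $H$ are called \emph{roles}. Let $V_x$ be the color class of role $x$, and let $V_X=\bigcup_{x\in X}V_x$. W.h.p., every injective map $\varphi:V(H)\to V$ is \emph{colorful} under one of the colorings, meaning that $\varphi(x)\in V_x$ for all $x$.

Fix a pattern and a coloring. A \emph{tuple with scope $X$} consists of one vertex of $V_x$ for each $x\in X$. We also regard every tuple as containing a dummy vertex $\top$ with $d_\top=n$.

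\begin{definition}
A \emph{table} with scope $X$, \emph{rate} $J\ge1/P$ and \emph{accuracy} $\eta'\le\eta$ is a set $R$ of tuples with scope $X$, together with a randomized \emph{probe}. A probe at a non-isolated $v\in V_X\cup\{\top\}$ costs between $1$ and $O(q)$. It returns nothing or a tuple of $R$ containing $v$, and each such tuple is returned with probability $e^{\pm\eta'}J/d_v$.

Let $\vol_R(v)$ be $d_v$ times the expected cost of a probe at $v$, and let $\vol(R)=\sum_{v\in V_X\cup\{\top\}}\vol_R(v)$. The table is \emph{cheap} if $\vol(R)\le Pn$.
\end{definition}

Note that $v$ lies in at most $2d_v/J$ tuples and that $\vol_R(v)\ge d_v$. A rate can be lowered by discarding returned tuples at random.

A \emph{state} consists of a set $U$ of \emph{live} roles and at most $|E(H)|$ tables, whose scopes are nonempty and have union $U$. For each role $u\notin U$ it also holds a \emph{record} $(X_u,T_u,M_u)$, where $T_u$ is a set of tuples with scope $\{u\}\cup X_u$ and $M_u$ is a number. A \emph{copy} of the state is a colorful map whose restrictions lie in all the tables and all the sets $T_u$. Copies will always be embeddings of $H$. An edge set \emph{meets} a copy if it contains the image of an edge of $H$. The graph $\Gamma$ of a state joins two vertices of $G$ if they lie in a common tuple of one of its tables.

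\begin{enumerate}
\item \textbf{The cut condition.} For each tuple $e$ of a table of rate $J$, some set of at most $PJ$ edges of $G$ meets all copies that contain $e$.
\item \textbf{The cost condition.} All tables are cheap, and $\wcol_{2^{|U|}}(\Gamma)\le P$.
\end{enumerate}

\begin{lemma}\label{lem:init}
If $G$ has arboricity at most $c$, there is a state of accuracy $\eta_0$ that satisfies the cut condition and whose copies are all the colorful embeddings. If $\wcol_{2^h}(G)\le c$, it satisfies the cost condition.
\end{lemma}

\begin{proof}
Each isolated role $u$ gets the record $(\emptyset,V_u,n/|V(H)|)$. W.h.p.\ $|V_u|=e^{\pm\eta}M_u$. The other roles are live, and each $xy\in E(H)$ gets the table of all edges between $V_x$ and $V_y$. Put
\[
\ell_0=\lceil\log_2n\rceil+1,\quad \xi=\eta_0/(2\ell_0),\quad \theta=4c/\xi,\quad J=1/(\theta(\ell_0+1)).
\]
A probe at a vertex queries a neighbor and, if the edge is in the table, returns it with probability $J$.

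The probe at $\top$ follows~\cite{ERR}. Call a vertex \emph{low} if its degree is at most $\theta$. Pick a uniform vertex $v_0$. Continue only if it is low, and then with probability $d_{v_0}/\theta$. Walk for a uniform number of steps in $\{0,\dots,\ell_0\}$, and give up on entering a low vertex. Reversing the walk shows that it ends at $v$ with probability $(Jd_v/n)\,p_v$, where $p_v$ is the probability that a random walk from $v$ is at a low vertex within $\ell_0$ steps.

To bound $p_v$, let layer $0$ be the low vertices. If $S$ is the set not yet in a layer, let the next layer consist of the vertices of $S$ with at most a $\xi$ fraction of their neighbors in $S$. The others have more than $4c$ neighbors in $S$, so there are at most $|S|/2$ of them. Hence there are at most $\ell_0$ further layers. Each step of a walk descends with probability at least $1-\xi$, so $p_v\ge1-\eta_0/2$. If the walk ends in $V_x$, the probe queries one more neighbor and returns the edge if it is in the table.

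The cut condition holds because $1\le PJ$. The cost condition holds because $\vol(R)\le2|E|+O(n\log n)$ and $\Gamma\subseteq G$.
\end{proof}

Given $|E|$ and random edges, we instead fail if $|E|>cn$, and otherwise probe at $\top$ by keeping a random edge with probability $J|E|/n$. The first part of Theorem~\ref{thm:main} uses the arboricity nowhere else.

Tables are refined by \emph{filters}. A filter is a seeded procedure that assigns a label to each tuple $e$ of a table $R$, at cost $\tau(e)\le\infty$. The tuple is \emph{slow} if $\tau(e)>q$. The filter is \emph{cheap} if $R$ is cheap and
\begin{equation}\label{eq:cheap}
J\sum_{e\in R}\tau(e)\le Pn .
\end{equation}
Whenever we introduce a filter we \emph{check} it: we make $\lceil\lambda/\beta\rceil$ probes at $\top$, and fail if any of them returns a slow tuple.

\begin{lemma}\label{lem:filter}
Consider a filter on a table $R$ that satisfies the cut condition.
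\begin{enumerate}
\item The non-slow tuples with labels in a given set form a table of the same rate and accuracy.
\item W.h.p., if the check passes, then at most $P\beta n$ edges meet all copies containing a slow tuple.
\item If the filter is cheap, so is the new table. The check then has expected cost at most $P/\beta$ and fails with probability at most $P/(\beta q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The new probe runs the old one, and then runs the filter for at most $q$ queries. This proves the first part.

Let $N$ be the number of slow tuples. A probe at $\top$ returns one with probability $e^{\pm\eta}JN/n$. If $JN\ge\beta n$, the check fails w.h.p. Otherwise the cut condition gives $PJN\le P\beta n$ edges.

The filter adds at most $2J\sum_{e\ni v}\tau(e)$ to $\vol_R(v)$, hence at most $2(h+1)J\sum_e\tau(e)\le Pn$ in total. In particular, each probe of the check has expected cost at most $P$. Finally, \eqref{eq:cheap} gives $JN\le Pn/q$, and a union bound applies.
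\end{proof}

\section{Satisfying the cut condition in general graphs}\label{sec:elim}

\subsection{Assigning tuples to vertices}\label{sec:owner}

Let $\cK$ be a set of tables of common rate $J$, and let $Y$ be a set of roles that meets each of their scopes. For $S\subseteq V_Y$, let $\cE[S]$ consist of the tuples of these tables whose vertices in $V_Y$ all lie in $S$. We are given a parameter $a\le P$, intended to satisfy $|\cE[S]|\le a|S|$ for all $S$. Let $\ell$ be a large enough multiple of $\log n$, and put
\[
\Delta=40h^2a\ell\lambda/\delta .
\]

Let $S_0$ be the set of vertices of $V_Y$ that lie in some tuple. For $j<\ell$, the following seeded procedure decides whether $v\in S_j$ \emph{leaves} or stays in $S_{j+1}$.

\medskip\noindent\textbf{Test$_j(v)$.} Query $d_v$. If $d_v\le J\Delta$, then $v$ leaves. Otherwise make $\lceil\lambda d_v/(J\Delta)\rceil$ probes at $v$ in each table of $\cK$ whose scope contains the role of $v$. For each returned tuple, decide whether it is in $\cE[S_j]$ by running Test$_0,\dots,$Test$_{j-1}$ in order on its vertices in $V_Y$, until one leaves. If all this needs more than $2^j$ queries, abort, and $v$ stays. Otherwise $v$ leaves exactly if in no table more than $8\lambda$ probes returned a tuple of $\cE[S_j]$.

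\medskip
Test$_j$ costs at most $2^{j+1}$. The \emph{level} of $v$ is the round in which it leaves, or $\infty$. The \emph{owner} of a tuple is its vertex in $V_Y$ of least level, with ties broken by a fixed order of the roles. It is found by running the tests in order. If all its levels are infinite, the tuple has no owner and its cost is $\infty$.

\begin{lemma}\label{lem:owner}
W.h.p., every vertex owns at most $32\Delta$ tuples of each table. Moreover, a vertex that stays in round $j$ without aborting lies in more than $\Delta$ tuples of $\cE[S_j]$.
\end{lemma}

\begin{proof}
If $d_v\le J\Delta$, then $v$ lies in at most $2\Delta$ tuples of each table. Otherwise suppose it lies in $D$ tuples of $\cE[S_j]$ in some table. Ignoring the abort, the expected number of probes returning one of them is between $\lambda D/(2\Delta)$ and $4\lambda D/\Delta$. By Chernoff's bound, w.h.p.\ this number is at most $8\lambda$ if $D\le\Delta$, and exceeds $8\lambda$ if $D\ge32\Delta$. Both claims follow, since a vertex of level $j$ owns only tuples of $\cE[S_j]$.
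\end{proof}

\subsection{Eliminating a role}

Take a state with $U\neq\emptyset$ that satisfies the cut condition and whose tables have accuracy $\eta'\ge\eta_0$. Five steps produce its \emph{children}. The set of copies only shrinks, so restricting a table preserves the cut condition. The values of $a$ in Steps 1 and 3 are given in Lemma~\ref{lem:cost}.

\paragraph{Step 1: keys.}
Apply Section~\ref{sec:owner} to each table separately, with $Y$ its scope, and filter by the role of the owner. Branch over the choice of one role for each table, called its \emph{key}, and keep the tuples with that label. A vertex in the key role now lies in at most $P$ tuples of that table.

\paragraph{Step 2: equal rates.}
Let $J$ be the least rate, and let $\cK$ start with one table of that rate. As long as a table outside $\cK$ has in its scope the key of a table in $\cK$, add it to $\cK$. Lower all rates in $\cK$ to $J$.

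The cut condition survives, by induction on the order of addition. Suppose $R$ was added because its scope contains the key $y$ of $R'$, and let $e\in R$ have the vertex $v$ in role $y$. Every copy containing $e$ contains one of the at most $P$ tuples of $R'$ through $v$. Each of these is handled by $PJ$ edges.

\paragraph{Step 3: the role.}
Let $Y$ be the set of keys of the tables in $\cK$. By construction, every table whose scope meets $Y$ is in $\cK$. Apply Section~\ref{sec:owner} to $\cK$ and $Y$, and filter by the role of the owner. Branch over $u\in Y$. In branch $u$, restrict the tables $R_1,\dots,R_l$ that have $u$ in their scope to the tuples owned by their vertex in role $u$.

A copy without slow tuples survives in the branch of its vertex of least level in $V_Y$, with ties broken as before. Each $v\in V_u$ now lies in at most $32\Delta$ tuples of each $R_i$.

\paragraph{Step 4: the join.}
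For $v\in V_u$, the seeded procedure List$(v)$ makes $\lceil\lambda d_v/J\rceil$ probes at $v$ in each $R_i$. W.h.p.\ it finds all tuples through $v$. Filter each $R_i$ by running List on the vertex in role $u$, and keep all non-slow tuples.

Replace $R_1,\dots,R_l$ by their join $T$, the set of tuples on the union of the scopes whose restrictions lie in all the $R_i$. Let $B=\lceil32\Delta\rceil^l$. To probe $T$ at $w$, probe one fixed $R_i$ that can be probed at $w$. The label of the returned tuple reveals its extensions in $T$, of which there are at most $B$. Return each with probability $1/B$. So $T$ is a table of rate $J_T=J/B$, with $\vol(T)\le\sum_i\vol(R_i)$. It inherits the cut condition from $R_1$.

\paragraph{Step 5: summing out.}
Let $X_u$ be the scope of $T$ without $u$. For a tuple $f$ with scope $X_u$, let $\mult(f)$ be the number of its extensions in $T$, and put $z=\lceil\lambda/\eta_0^2\rceil$.

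The seeded procedure Count$(f)$ starts one run for each vertex $w$ of $f$, including $\top$. The run probes $T$ at $w$ until extensions of $f$ have been returned $z$ times. The runs are interleaved query by query, and the first to finish is the \emph{winner}. If it made $N$ probes, the result is $zd_w/(J_TN)$, rounded to an integer power of $e^{\eta_0}$. By Chernoff's bound, applied to every run, w.h.p.\ the result is $e^{\pm3\eta'}\mult(f)$ whenever $\mult(f)\ge1$.

Filter $T$ by running Count on the restriction to $X_u$, and branch over the $O(\log n/\eps)$ possible results $M_u\in[1/2,2n]$. Let $T_u$ be the set of non-slow tuples with result $M_u$. Record $(X_u,T_u,M_u)$, remove $u$ from $U$, and replace $T$ by the projection $Q_u$ of $T_u$ to $X_u$.

A probe of $T_u$ at $w$ returns an extension of $f\in Q_u$ with probability $e^{\pm\eta'}\mult(f)J_T/d_w$. So $Q_u$ is a table of rate $J_TM_u$ and accuracy $4\eta'$. It satisfies the cut condition, because $f$ has at most $2M_u$ extensions and each is handled by $PJ_T$ edges.

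If $X_u=\emptyset$, we actually run Count on the empty tuple, for at most $q$ queries. If it finishes, we keep only the branch of its result and drop the table $Q_u$. Otherwise we keep no branch.

\medskip
There are at most $h$ eliminations along a branch. Hence all accuracies stay below $\eta$, all rates stay above $1/P$, and all probes cost $O(q)$. We have shown the following.

\begin{lemma}\label{lem:elim}
A state has $O(\log n/\eps)$ children, and w.h.p.\ they satisfy the cut condition. Every copy of a child is a copy of the parent. Every copy of the parent is a copy of some child, unless some filter finds one of its tuples slow while it is still a copy.
\end{lemma}

\subsection{Counting in the final states}

A state is \emph{final} if $U=\emptyset$. In a final state, call a set $K$ of roles \emph{closed} if $X_u\subseteq K$ for all $u\in K$. An assignment on a closed set $K$ is \emph{valid} if its restriction to $\{u\}\cup X_u$ lies in $T_u$ for every $u\in K$. The \emph{parent} of $u$ is the role of $X_u$ that was eliminated first.

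\begin{lemma}\label{lem:ext}
If $u$ has parent $p$, then $X_u\subseteq\{p\}\cup X_p$. If $K$ is closed, $u\notin K$ and $X_u\subseteq K$, then each valid assignment on $K$ has $e^{\pm\eta}M_u$ valid extensions to $K\cup\{u\}$.
\end{lemma}

\begin{proof}
If $X_u=\emptyset$, then $|T_u|=e^{\pm\eta}M_u$ by construction. Otherwise the table $Q_u$ is only restricted until $p$ is eliminated, and then it enters the join that defines $T_p$. This gives the inclusion. Since $p\in K$, it also shows that a valid assignment on $K$ restricts to some $f\in Q_u$, and $\mult(f)=e^{\pm\eta}M_u$.
\end{proof}

\begin{lemma}\label{lem:union}
Let $\Sigma$ be a set of final states, over all patterns and colorings, and let $A(\Sigma)$ be the set of output tuples of their copies. W.h.p., $|A(\Sigma)|$ can be estimated within $1\pm\eps$ at expected cost $Pq$.
\end{lemma}

\begin{proof}
For $\sigma\in\Sigma$, let $K_\sigma$ be the smallest closed set containing the outputs. A \emph{skeleton} is a pair consisting of a state $\sigma\in\Sigma$ and a valid assignment on $K_\sigma$. Adding the other roles in reverse order of elimination shows, by Lemma~\ref{lem:ext}, that every skeleton extends to a copy. So $A(\Sigma)$ is the set of outputs of skeletons.

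\emph{Sampling.} Let $W_\sigma=\prod_{u\in K_\sigma}M_u$ and $W=\sum_\sigma W_\sigma$. Choose $\sigma$ with probability $W_\sigma/W$, and assign the roles of $K_\sigma$ in reverse order of elimination. To assign $u$, given the tuple $f$ on $X_u$, probe the join $T$ at the winner $w$ of Count$(f)$ until an extension of $f$ appears. Isolated roles are assigned by vertex queries. Each skeleton is drawn with probability $e^{\pm3h\eta}/W$.

Let $L=O(q)$, with $L\ge q$, bound the cost of a probe. We claim that w.h.p.\ the expected cost of finding one extension at the winner of a non-slow $f$ is at most $L$. Suppose it exceeds $L$ at a vertex $w$ where a probe succeeds with probability $p$. W.h.p., the first $\lfloor z/(2p)\rfloor$ probes of the seeded run at $w$ have fewer than $z$ successes. Their costs are independent, lie in $[0,L]$, and have total mean at least $zL/4$. So w.h.p.\ they cost more than $q$, which proves the claim.

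\emph{Multiplicities.} Given an output tuple, we list its skeletons. For each $\sigma$, go through $K_\sigma$ in order of elimination. When $u$ is reached, its value $v$ is known, either as an output or from an earlier tuple. List$(v)$ and at most $B$ calls to Count, each cut off after $q$ queries, find all tuples of $T_u$ through $v$. (For an isolated role, just test the color.) Branch over those that agree with the values known so far. This costs $Pq$, and shows that the number $g$ of skeletons is at most $P$.

For the output of a sampled skeleton, $\mathbb E[W/g]=e^{\pm3h\eta}|A(\Sigma)|$. Since $1/P\le1/g\le1$, the average of $P\lambda/\eps^2$ samples is accurate w.h.p.
\end{proof}

\section{The Bounded Expansion Connection}

We now show that the filters are cheap when the weak coloring numbers are small. The first lemma handles the peeling.

\begin{lemma}\label{lem:peel}
In Section~\ref{sec:owner}, suppose the tables are cheap and $|\cE[S]|\le a|S|$ for all $S$. Then, with probability $1-O(\delta\log n)$, finding the owner is a cheap filter for each table.
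\end{lemma}

\begin{proof}
Let $C=\sum_{R\in\cK}\vol(R)/J$ and $x_j=2^j|S_j|$. We prove by induction that $x_j\le2C$ for $j\le\ell$. A vertex $v$ in a tuple of $R$ has $\vol_R(v)\ge d_v\ge J/2$, so $x_0\le 2C$.

Fix the tapes of the rounds before $j$. Deciding whether $e\in\cE[S_j]$ costs at most $2h\sum 2^i$, where the sum is over the $i<j$ with $e\in\cE[S_i]$. Summed over all tuples, this is at most
\begin{equation}\label{eq:decide}
2ha\sum_{i<j}x_i .
\end{equation}
Test$_j(v)$ makes at most $2\lambda d_v/(J\Delta)$ probes per table, and each returns a given tuple with probability at most $2J/d_v$. So, if no test were aborted, the probing and deciding in round $j$ would have expected total cost at most
\[
\frac{2\lambda}{\Delta}\Big(C+4h^2a\sum_{i<j}x_i\Big).
\]
By Markov's inequality, with probability $1-\delta$ the total is at most $1/\delta$ times this. Each aborting vertex contributes more than $2^j$ to it. By Lemma~\ref{lem:owner}, at most $ha|S_j|/\Delta$ other vertices stay. Hence
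\[
x_{j+1}\le\frac{4\lambda}{\delta\Delta}\Big(C+4h^2a\sum_{i<j}x_i\Big)+\frac{2ha}{\Delta}\,x_j\le 2C ,
\]
by the choice of $\Delta$.

Since $C\le Pn\le n^{O(1)}$, we have $2^\ell>2C$, so $S_\ell$ is empty. As in~\eqref{eq:decide}, finding all owners costs at most $4ha\ell C\le Pn/J$.
\end{proof}

Next we show that sparsity survives an elimination.

\begin{lemma}\label{lem:wcol}
Let $\wcol_{2r}(\Gamma)\le c'$, and let $I$ be an independent set whose vertices have degree at most $D$, where $D\ge1$. Form $\Gamma'$ by turning the neighborhood of each vertex of $I$ into a clique and deleting $I$. Then $\wcol_r(\Gamma')\le(r+1)c'(c'D)^r$.
\end{lemma}

\begin{proof}
Keep the same order. Suppose $w$ is weakly $r$-reachable from $v$ in $\Gamma'$. Inserting at most $r$ vertices of $I$ into the walk gives a walk in $\Gamma$ of length at most $2r$. Only inserted vertices can be smaller than $w$. Let $y_1,\dots,y_j$ be those that are, in order, and let $y_{j+1}=w$. In $\Gamma$, the vertex $y_1$ is weakly $2r$-reachable from $v$, and $y_{i+1}$ is weakly $2r$-reachable from a neighbor of $y_i$. So there are at most $c'(c'D)^j$ choices of $w$ for each $j\le r$.
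\end{proof}

\begin{lemma}\label{lem:cost}
Suppose a state satisfies the cost condition. With probability $1-O(\delta\log n)$, all filters in its elimination are cheap and its children satisfy the cost condition.
\end{lemma}

\begin{proof}
We use one fact twice. In a graph with $\wcol_1\le P$ there is an order in which each vertex is the largest vertex of at most $P$ cliques of size at most $h$.

In Step 1, the tuples of a table are cliques of $\Gamma$. So $|\cE[S]|\le a|S|$ for a known $a\le P$, and Lemma~\ref{lem:peel} applies.

In Step 3, each tuple of $\cE[S]$ has its key vertex in $S$, and each vertex is the key vertex of at most $P$ tuples. So Lemma~\ref{lem:peel} applies again with a known $a\le P$.

In Step 4, a vertex $v$ that lies in a tuple has $d_v\ge J/2$. So List$(v)$ has expected cost $O(\lambda/J)\sum_i\vol_{R_i}(v)$. Each $v\in V_u$ lies in at most $P$ tuples, so~\eqref{eq:cheap} holds in expectation. By Markov's inequality it holds, with a larger $P$, with probability $1-\delta$. Then $T$ is cheap.

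After Step 3, the set $V_u$ is independent in $\Gamma$ and its vertices have degree at most $P$. Lemma~\ref{lem:wcol} gives a graph $\Gamma'$ with $\wcol_{2^{|U|-1}}(\Gamma')\le P$. It contains the graph of every child in this branch, and each projection $f$ of a tuple of $T$ is a clique in it.

In Step 5, Wald's identity bounds the expected cost of the run at $w$ by $2z\,\vol_T(w)/(J_T\,\mult(f))$. Count$(f)$ costs $O(1)$ times its cheapest run. Therefore
\[
\mathbb E\Big[J_T\sum_{e\in T}\tau(e)\Big]
=J_T\sum_f\mult(f)\,\mathbb E[\text{cost of Count}(f)]
\le O(z)\sum_f\min_{w\in f}\vol_T(w).
\]
Charge each $f$ to its largest vertex in the order for $\Gamma'$, or to $\top$ if $X_u=\emptyset$. Each vertex is charged at most $P$ times, so the right side is at most $P\,\vol(T)\le Pn$. Markov's inequality and Lemma~\ref{lem:filter} complete the proof.
\end{proof}

\section{Wrapping things up}\label{sec:wrap}

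\begin{proof}[Proof of Theorem~\ref{thm:main}]
Starting from Lemma~\ref{lem:init}, generate all states for all patterns and colorings, check all filters, and apply Lemma~\ref{lem:union} to the set $\Sigma$ of final states. There are $O(\lambda(\log n/\eps)^h)$ states and filters.

If all checks pass, let $F$ be the union of the edge sets from Lemma~\ref{lem:filter}. Then $|F|\le P\beta n$, and we set $\beta=k/(P_1n)$ with $P_1\le P$ large enough that $|F|<k$. An embedding that avoids $F$ is colorful under some coloring, and by Lemma~\ref{lem:elim} it is a copy of a final state. Hence
\[
\ans(G-F)\subseteq A(\Sigma)\subseteq\ans(G),
\]
which gives the first part.

Now let $\wcol_{2^h}(G)\le c$. By Lemma~\ref{lem:cost} and the choice of $\delta$, all filters are cheap with probability $1-o(1)$. Some check then fails with probability at most $P/(\beta q)$. This is below $1/100$ for $q=\lceil P_2n/k\rceil$ with a suitable $P_2\le P$. The expected total cost is at most $P/\beta+Pq\le Pn/k$. On every input, we stop and fail once the cost reaches $100$ times this bound. The failure probability is then at most $1/20$. The work between consecutive queries is at most $P$, which bounds the time.
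\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
Homomorphisms are the answers to a formula whose patterns are the loopless quotients of $H$. Let $r=|E(H)|$ and $\rho=\rho(H)$. A graph with $k$ edges admits at most $(2k)^\rho$ homomorphisms from $H$. By the triangle inequality, deleting $k$ edges leaves at least $(1-\eps)t$ homomorphisms whenever $(2k)^\rho\le(\eps/r)^rt$.

Run Theorem~\ref{thm:main} for decreasing powers of two $k\le n$, skipping runs that fail. Return the estimate $Z$ once $k=1$ or $Z\ge2(2k)^\rho(r/\eps)^r$. Since $Z\le2t$, the result is $(1\pm2\eps)t$. With probability $9/10$ we stop at some $k\ge t^{1/\rho}\cdot\mathrm{poly}(\eps)$.

In the three families, $\rho$ is the size of the larger side of $H$. A star with $\Theta(t^{1/\rho})$ leaves then has $\Theta(t)$ homomorphisms, and finding it among isolated vertices takes $\Omega(n/t^{1/\rho})$ queries.
\end{proof}

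\subsection{Knowing when to stop}

To prove Theorem~\ref{thm:count}, we run the procedure on all spanning subgraphs of $H$ together, with every role an output. Let $\sigma$ be a final state of a proper spanning subgraph $H'$, and call the edges of $H$ outside $H'$ \emph{missing}. A set of vertex pairs \emph{completes} a copy of $\sigma$ if it contains the images of all missing edges.

The parent relation arranges the roles in a forest, to which we add a common root. The \emph{model tree} of $\sigma$ has one root node, and each node in the parent role of $u$ has exactly $\lceil M_u\rceil$ children of role $u$. A \emph{transversal} picks one node of each role, respecting parents. There are $N_\sigma=\prod_u\lceil M_u\rceil$ transversals.

For each missing edge $xy$, choose a forest of at most $k$ edges between nodes of role $x$ and nodes of role $y$. This choice \emph{covers} a transversal if each missing pair of the transversal lies in its forest. Let $p_\sigma$ be the largest fraction of transversals that a choice covers. It depends only on $k$, $H'$, the parents and the numbers $M_u$. So it can be found by exhaustive search, without queries.

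\begin{lemma}\label{lem:gain}
The state $\sigma$ has at least $3^{-h}N_\sigma$ copies, and the following hold.
\begin{enumerate}
\item A set of at most $k$ pairs, of arboricity at most $c$, completes at most $P_3\,p_\sigma N_\sigma$ copies, for a known $P_3\le P$.
\item For each integer $\Lambda\ge1$, some set of at most $P\Lambda k$ pairs, of arboricity at most $P\Lambda$, completes at least a $1-(1-p_\sigma)^\Lambda$ fraction of the copies.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ext}, a role $u$ and its ancestors form a closed set. Call its valid assignments the \emph{real nodes} of role $u$. They form a tree whose transversals are exactly the copies of $\sigma$. The number of children of role $u$ is always between $\lceil M_u\rceil/3$ and $2\lceil M_u\rceil$. This gives the count. It also gives a map $\pi$ from the real tree to the model tree that preserves roles and parents and is at most two-to-one on siblings. So $\pi$ is at most $2^h$-to-one on nodes and on transversals.

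Link $v\in V_u$ to $\pi(\nu)$ for every real node $\nu$ of role $u$ that assigns $v$ to $u$. There are at most $P$ such nodes: $v$ lies in at most $P$ tuples of $T_u$, each of which fixes the value of the parent, and so on. Each model node is linked to at most $2^h$ vertices. We \emph{transfer} a set of pairs between $V$ and the model tree by replacing each pair with all pairs linked to it. This multiplies the size by at most $P$. It does the same to the maximum out-degree of an orientation, and hence to the arboricity.

For the first part, transfer the given set to the model tree and split it into at most $P$ forests of at most $k$ edges each. The image of a completed copy is covered by one of at most $P$ choices of these forests. Each choice covers at most $p_\sigma N_\sigma$ transversals.

For the second part, apply $\Lambda$ independent uniform role-preserving automorphisms of the model tree to an optimal choice. These automorphisms act transitively on transversals. So each transversal is covered at least once with probability $1-(1-p_\sigma)^\Lambda$. Transfer all these forests to $V$. The result completes every copy whose image is covered, and some outcome attains the expectation.
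\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $t=t_H(G)$. A \emph{trial} with parameters $c\ge\alpha$ and $k$ runs the procedure as above, with accuracy $\eps/20$. Let $N\le P$ bound the number of final states, and put $\Lambda=\lceil4\cdot3^hP_3N\rceil$. Call a final state of a proper subgraph \emph{saturated} if $p_\sigma\ge1/\Lambda$, and \emph{unsaturated} otherwise.

By Lemma~\ref{lem:union}, compute an estimate $Z$ for the final states of $H$, and an estimate $Z'$ for the saturated states. Let $Z''=P_3\sum p_\sigma N_\sigma$, summed over the unsaturated states. The trial \emph{accepts} if it does not fail and either $k=1$ or $Z'+Z''\le\eps Z/2$.

\emph{An accepted estimate is correct w.h.p.} Certainly $Z\le(1+\eps/20)t$. Let $F$ be the set from the proof of Theorem~\ref{thm:main}. If $k=1$, it is empty and we are done. An embedding of $H$ that avoids $F$ is a copy of a final state of $H$. Any other embedding is an embedding in $G-F$ of a proper spanning subgraph, whose missing edges are mapped into $F$. So it is a copy of some $\sigma$ and is completed by $F$. By Lemma~\ref{lem:gain}, at most $Z''$ of these belong to unsaturated states. Hence
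\[
t\le\frac{Z+Z'+Z''}{1-\eps/20}\le\frac{1+\eps/2}{1-\eps/20}\,Z\le\frac{Z}{1-\eps}.
\]

\emph{A suitable trial accepts.} Let $c\ge\wcol_{2^h}(G)$, so that the trial fails with probability at most $1/20$. Let $\kappa=\kappa^{P_4}_{\eps/10}(G)$ and suppose $k\le\kappa/P_4$, where $P_4\le P$ is large enough for the sets below.

Let $F'$ be a set of fewer than $\kappa$ pairs, of arboricity at most $P_4$. Then at most $\eps t/5$ embeddings of $H$ in $G+F'$ use a pair of $F'$. Indeed, each is either created by inserting $F'\setminus E$ or destroyed by deleting $F'\cap E$.

Apply the second part of Lemma~\ref{lem:gain}, with $\Lambda\lambda$ in place of $\Lambda$, to each saturated state. Since $e^{-\lambda}<n^{-h}$, all its copies are completed. The union of these sets is an admissible $F'$, so $Z'\le(1+\eps/20)\eps t/5$.

For an unsaturated state, the same part completes at least $(\Lambda p_\sigma/2)\,3^{-h}N_\sigma$ copies. This number is at most $\eps t/5$, so $Z''\le\eps t/10$ by the choice of $\Lambda$. Finally, $|F|<\kappa$ gives $Z\ge(1-\eps/20)(1-\eps/10)t\ge0.85\,t$. So $Z'+Z''\le0.31\,\eps t\le\eps Z/2$.

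\emph{The search.} Run the trials with $c\in\{\alpha,2\alpha,4\alpha,\dots\}$ and $k\in\{1,2,4,\dots\}$, up to $2n$ and $n$ respectively, in increasing order of their query budgets. Return the first accepted estimate. There are $O(\log^2n)$ trials. Consider the one with the least $c\ge\wcol_{2^h}(G)$ and the largest $k\le\max\{1,\kappa/P_4\}$. It accepts with probability $19/20-o(1)$, and its budget is at most $Pn/\kappa$.

With random edges, start from $c=1$ and allow arbitrary sets of $k$ pairs in place of forests in the definition of $p_\sigma$. Lemma~\ref{lem:gain} and this proof then hold with every mention of arboricity removed.
\end{proof}

\section{Lower Bounds}

The first bound hides the edits by a degree-preserving switch, as in the lower bounds of~\cite{GRS,ERS}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $F$ be a set of $\kappa$ edits attaining $\kappa_\eps^b(G)$, and let $G'$ be the edited graph. For each $e=uv\in F$, attach $\lceil n/\kappa\rceil$ new leaves to each of $u$ and $v$, and add two vertices $u_e,v_e$. In the graph that contains $uv$, add the edge $u_ev_e$. In the other graph, add $uu_e$ and $vv_e$.

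The resulting graphs $G^+$ and $G'^+$ have the same degrees and between $3n$ and $7n$ vertices. No embedding of $H$ uses a new vertex, so no output is correct for both.

Couple the executions on the two graphs until an answer differs or some $u_e$ or $v_e$ is returned. For a vertex query, a neighbor query or a random edge, this happens with probability at most $\kappa/n$. Suppose that on $G^+$ the algorithm halts within $n/(10\kappa)$ queries with probability $9/10$. Then on $G'^+$ it gives an output correct for $G^+$ with probability at least $2/3-1/10-1/10>1/3$, a contradiction.
\end{proof}

\subsection{On the need for nowhere denseness}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:dich}]
Since $\mathcal C$ is closed under subgraphs and is not nowhere dense, for some $r\ge1$ it contains the $r$-subdivision of every graph. Let $G_1$ be the $r$-subdivision of two disjoint copies of $K_{D+1}$. Let $G_0$ be that of $K_{D+1,D+1}$ minus a perfect matching. Both base graphs are $D$-regular on $2D+2$ vertices, and $n=\Theta(D^2)$.

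Let $H$ be the cycle of length $3(r+1)$. It does not occur in $G_0$. By Mantel's theorem, it still occurs in $G_1$ after deleting fewer than $k=\lfloor(D^2-1)/4\rfloor$ edges. So a $k$-robust estimate is zero on $G_0$ and positive on $G_1$.

Label the vertices at random. Whenever a subdivision vertex is returned, reveal its whole path and both ends. Now only vertex queries and neighbor queries at base vertices are informative. Each reveals at most two base vertices, each uniform on a set of size at least $D$. So in $Q$ queries a known base vertex is revealed again with probability $O(Q^2/D)$. Until then, the answers on either graph can be coupled with those of one process that always returns fresh random labels. Hence $Q=\Omega(\sqrt D)=\Omega(n^{1/4})$.
\end{proof}

\end{document}
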